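\documentclass[a4paper, 11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm, amsfonts}
\usepackage[colorlinks = true, citecolor = blue, hypertexnames=false]{hyperref}

\theoremstyle{plain}
\newtheorem*{maintheorem}{Theorem}
\newtheorem*{maincorollary}{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}

\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\newtheorem*{mainconjecture}{Conjecture}

\theoremstyle{remark}
\newtheorem{claim}{Claim}
\newenvironment{proofclaim}[1][Proof of Claim]{\begin{proof}[#1]}{\end{proof}}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\PSL}{PSL}

\begin{document}
\title[Weights for actions of $\Alt(n)$]{Weights for actions of $\Alt(n)$ on groups of finite Morley rank without involutions}
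\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alt\i{}nel and Wiscons showed that a connected nonsolvable group of finite Morley rank without involutions has rank at least $n$ if $\Alt(n)$, $n\ge 4$, acts on it definably and faithfully. We give a short, elementary proof. It counts ranks in a weight decomposition for Klein four-groups that is valid in nonabelian groups. It uses neither the classification of minimal $\Alt(n)$-modules nor any classification of groups of rank greater than $2$.
\end{abstract}

\maketitle

\section{Introduction}\label{S.introduction}

Groups of finite Morley rank carry a dimension on their definable sets that behaves much like the dimension of an algebraic variety. Borovik and Cherlin \cite{BoCh08} asked how far this dimension limits the degree of generic transitivity of a permutation group. A high degree of generic transitivity makes a large symmetric group act on a point stabilizer, so one needs to know how small a group admitting such an action can be. Corredor, Deloro, and Wiscons treated abelian groups in \cite{CDW21}, and they proposed the following bound for nonsolvable ones.

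\begin{mainconjecture}[{see \cite[Section~1.2]{CDW21}}]
For large $n$, every connected nonsolvable group of finite Morley rank with a faithful definable action of $\Alt(n)$ has rank at least $n$.
\end{mainconjecture}

Alt\i{}nel and Wiscons settled the case of groups without involutions. Our purpose is to give a simpler proof of their result.

\begin{maintheorem}[\cite{AlWi22}]
Let $G$ be a connected nonsolvable group of finite Morley rank without involutions, and let $n\ge 4$. If $\Alt(n)$ acts on $G$ definably and faithfully by automorphisms, then $\rk G\ge n$.
\end{maintheorem}

The proof in \cite{AlWi22} reduces a minimal counterexample to a simple group of rank between $6$ and $10$, and it eliminates these ranks by a local analysis with Fitting subgroups and Zilber's Field Theorem. Along the way it relies on the classification in \cite{CDW21}, on Fr\'econ's theorem for rank $3$ \cite{FrO18}, on the structure of groups of ranks $4$ and $5$ \cite{WiJ16,DeWi18}, and on a bound for primitive groups from \cite{BoCh08}. None of these steps or results is needed here.

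Instead, we let the Klein four-group $K\le\Alt(4)$ split $G$, as a definable set, into the product of $C_G(K)$ and three \emph{weight sets} of a common rank $d\ge 1$. A count that makes no reference to solvability shows that $C_G(\Alt(n))$ has corank at least $n$ if $d\ge2$, and at least $n-3$ if $d=1$. When $d=1$, the subgroup $C_G(K)$ turns out to be normal with solvable quotient, and the nonsolvability of $G$ then supplies the missing $3$.

Two ideas come from the papers above. Weights for $K$ are used for modules in \cite{CDW21}. Passing from $n$ to $n-4$ by letting the alternating group on the remaining points act on a centralizer is the inductive step of \cite{AlWi22}. Other sources are credited where they are used. Section~\ref{S.PermGroups} recalls the application to permutation groups.

\section{The Theorem}

All groups below have finite Morley rank, and all actions in this section are by definable automorphisms. We freely use the basic properties of rank and degree, for which see \cite{BoNe94}. In particular, rank is additive and degree is multiplicative on Cartesian products, and a group is connected exactly when it has degree $1$, in which case any two generic definable subsets meet.

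\subsection{Background and preliminary results}

We quote only the next two facts.

\begin{fact}[{\cite{ReJ75,ChG79}; \cite[Corollary~5.29]{BoNe94}}]\label{fact.Small}
Let $G$ be connected. If $\rk G=1$, then $G$ is abelian, and if $\rk G=2$, then $G$ is solvable. In any rank, the terms of the derived series of $G$ are definable and connected.
\end{fact}

\begin{fact}[{see \cite[Lemma~2.2]{WaF17} and the remark after it}]\label{fact.Roots}
In a group without involutions, every element has a unique square root, and this root lies in every definable subgroup containing the element.
\end{fact}

Thus, in a group without involutions, $x^2\in H$ implies $x\in H$ for every definable subgroup $H$. It follows that definable quotients have no involutions. It also follows that no $x\neq1$ is conjugate to its inverse: if $x^u=x^{-1}$, then $u^2$ centralizes $x$, hence so does $u$, and $x^2=1$.

Our main tool is a symmetric form of the usual factorization of an element into a fixed part and an inverted part (see \cite[Lemma~3.1]{WaF17}). It amounts to taking midpoints in the sense of Poizat \cite{PoB18}. The symmetric form is compatible with inversion, and this allows it to be iterated.

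\begin{definition*}
If $F$ acts on $G$ and $\chi\colon F\to\{\pm1\}$ is a homomorphism, the \emph{weight set} of $\chi$ is
\[G_\chi:=\{x\in G \mid x^\sigma=x^{\chi(\sigma)}\text{ for all }\sigma\in F\}.\]
\end{definition*}

\begin{lemma}[Weight Lemma]\label{lem.Weights}
Let a finite elementary abelian $2$-group $E$ act on a group $G$ without involutions. Let $F\le E$, let $\chi\colon F\to\{\pm1\}$ be a homomorphism, and let $\psi$ range over the extensions of $\chi$ to $E$. Then $G_\chi$ is in definable bijection with $\prod_\psi G_\psi$, and it lies in the subgroup generated by the $G_\psi$. If $G$ is connected, then $G_\chi$ has degree $1$; in particular, $G_\chi=\{1\}$ if its rank is $0$.
\end{lemma}
\begin{proof}
Fix $\sigma\in E$. We first show that each $x\in G$ can be written uniquely as
\[x=yzy\qquad\text{with } y^\sigma=y \text{ and } z^\sigma=z^{-1}.\]
If $y^\sigma=y$, then $\sigma$ inverts $z:=y^{-1}xy^{-1}$ if and only if
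\begin{equation}\label{eq.Midpoint}
x^\sigma=y^2x^{-1}y^2.
\end{equation}
This equation says that $(y^2x^{-1})^2=x^\sigma x^{-1}$, so by Fact~\ref{fact.Roots} it has exactly one solution $y$ in $G$. Applying $\sigma$ gives $x=(y^\sigma)^2(x^\sigma)^{-1}(y^\sigma)^2$, which rearranges to \eqref{eq.Midpoint} with $y^\sigma$ in place of $y$. So the solution is indeed fixed by $\sigma$.

For $\tau\in E$, the expressions $x^\tau=y^\tau z^\tau y^\tau$ and $x^{-1}=y^{-1}z^{-1}y^{-1}$ are decompositions of the same kind. By uniqueness, $\tau$ fixes (respectively, inverts) $x$ if and only if it fixes (respectively, inverts) both $y$ and $z$. Hence, for $\sigma\notin F$, the map $(y,z)\mapsto yzy$ is a bijection $G_{\chi^+}\times G_{\chi^-}\to G_\chi$, where $\chi^\pm$ extends $\chi$ to $\langle F,\sigma\rangle$ by $\sigma\mapsto\pm1$. The first assertion follows by induction on $[E:F]$.

Finally, applying this to the subgroup $1\le F$ shows that $G_\chi$ is a Cartesian factor of $G$, which gives the assertion about degree.
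\end{proof}

For a four-group, the Weight Lemma specializes as follows. Formula \eqref{eq.BW} is the rank analogue of the Brauer--Wielandt formula for groups of odd order \cite{WiH60}, and the generation statement recovers \cite[Theorem~5]{BBC07}.

\begin{corollary}\label{cor.Four}
Let a four-group $V=\{1,v_1,v_2,v_3\}$ act on a group $G$ without involutions. Let $I_j$ be the set of elements fixed by $v_j$ and inverted by the other two involutions. Then $C_G(v_j)=\langle C_G(V),I_j\rangle$, these three subgroups generate $G$, and
\[\rk C_G(v_j)=\rk C_G(V)+\rk I_j,\qquad \rk G=\rk C_G(V)+\sum_j\rk I_j.\]
Consequently,
\begin{equation}\label{eq.BW}
\rk G+2\rk C_G(V)=\sum_j\rk C_G(v_j).
\end{equation}
If $G$ is connected, then so are $C_G(V)$ and each $C_G(v_j)$.\qed
\end{corollary}

The remaining two lemmas are needed only when the weight sets have rank $1$. The first is a classical double coset argument (see \cite[p.~91]{PoB87}).

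\begin{lemma}\label{lem.CorankOne}
In a connected group $G$ without involutions, every definable connected subgroup $H$ of corank $1$ is normal.
\end{lemma}
\begin{proof}
Let $g\in G$, and suppose $HgH$ is generic. Then it meets its inverse $Hg^{-1}H$, so $g^{-1}=hgh'$ for some $h,h'\in H$. Now $(gh)^2=h'^{-1}h\in H$, so $gh\in H$ and $HgH=H$, which is not generic. Hence $\rk H\ge\rk HgH=2\rk H-\rk(H\cap H^g)$, and $H=H^g$ by connectedness.
\end{proof}

The second is a very special case of Fr\'econ's theorem \cite{FrO18}. We prove it directly, by the argument that excludes involutive automorphisms of bad groups (see \cite[Proposition~13.4]{BoNe94} and \cite[Proposition~3.2]{WaF17}).

\begin{lemma}\label{lem.RankThree}
Let $Q$ be connected of rank $3$ without involutions, and let $T_1,T_2$ be definable connected subgroups of rank $1$. If a definable automorphism $\alpha$ of $Q$ centralizes $T_1$ and inverts $T_2$, then $Q$ is solvable.
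\end{lemma}
\begin{proof}
Suppose not. By Fact~\ref{fact.Small}, $Q$ has no definable normal subgroup of rank $1$ or $2$. So $Z:=Z(Q)$ is finite, and by Lemma~\ref{lem.CorankOne}, proper definable subgroups have rank at most $1$. Therefore $\rk N_Q(T_j)=1$, and since $T_j$ is abelian, $C_Q^\circ(t)=T_j$ for all $t\in T_j\setminus Z$.

Consider the map $(T_j\setminus Z)\times Q\to Q$ given by $(t,g)\mapsto t^g$. If $s^h=t^g$, then taking connected centralizers gives $h\in N_Q(T_j)g$, and $h$ determines $s$. Thus the domain has rank $4$ and the fibers have rank at most $1$, so the image is generic. The images for $j=1$ and $j=2$ must meet, which gives $1\neq t\in T_1$ and $g\in Q$ with $t^g\in T_2$. But then $t^{g^\alpha}=(t^g)^\alpha=(t^{-1})^g$, so $t$ is conjugate to its inverse, a contradiction.
\end{proof}

\subsection{The proof}

Let $A:=\Alt(n)$, with $n\ge4$, act faithfully on a connected group $G$ without involutions. For now $G$ may be solvable. Let $K$ be the four-group with involutions
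\[\alpha_1=(12)(34),\qquad \alpha_2=(13)(24),\qquad \alpha_3=(14)(23),\]
and let $I_1,I_2,I_3$ be the corresponding sets from Corollary~\ref{cor.Four}. They are permuted transitively by $\Alt(4)$, so they have a common rank $d$. Set
\[D:=C_G(K),\qquad r:=\rk G,\qquad f:=\rk C_G(A).\]
Then $D$ is connected and $r=\rk D+3d$. Faithfulness gives $d\ge1$.

We write $\Alt(\Delta)$ for the alternating group on $\Delta\subseteq\{1,\dots,n\}$. Recall that $\Alt(\Delta)$ and $\Alt(\Gamma)$ generate $\Alt(\Delta\cup\Gamma)$ whenever $\Delta$ and $\Gamma$ meet and each has at least three points.

\begin{proposition}\label{prop.Corank}
We have $r-f\ge n-3$. If $d\ge 2$, then $r-f\ge n$.
\end{proposition}
\begin{proof}
We argue by induction on $n$, after three claims.

\begin{claim}\label{claim.NotCentral}
If $n\ge7$, then $A$ does not centralize $D$. In particular, $\rk D>f$.
\end{claim}
\begin{proofclaim}
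Suppose $A$ centralizes $D$. Set $H:=C_G(\alpha_1)$, and let $\beta$ be either $(12)(56)$ or $(12)(57)$. All involutions of the four-groups $\langle\alpha_1,\beta\rangle$ and $K$ are conjugate in $A$, so by \eqref{eq.BW} these two groups have centralizers of the same rank. Since $C_G(\alpha_1,\beta)$ is connected and contains $D$, we get
\[C_H(\beta)=D=C_H(\alpha_2).\]
As $(\alpha_2\beta)^2=\alpha_1$, the quotient $\langle\alpha_2,\beta\rangle/\langle\alpha_1\rangle$ is a four-group acting on $H$. For this action, \eqref{eq.BW} reads
\[\rk H+2\rk D=2\rk D+\rk C_H(\alpha_2\beta).\]
Since $H$ is connected, $\alpha_2\beta$ centralizes $H$. This holds for both choices of $\beta$, so the $3$-cycle $\gamma:=(56)(57)$ centralizes $H$. Conjugating by $\Alt(4)$, which commutes with $\gamma$, we see that $\gamma$ centralizes every $C_G(\alpha_j)$. These generate $G$, contradicting faithfulness.
\end{proofclaim}

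\begin{claim}\label{claim.Faithful}
If $n\ge 9$, then $B:=\Alt(\{5,\dots,n\})$ acts faithfully on $D$.
\end{claim}
\begin{proofclaim}
Otherwise the simple group $B$ centralizes $D$. Let $\sigma=(15)(26)(37)(48)$. Then $K^\sigma\le B$, so $D\le C_G(K^\sigma)=D^\sigma$, and equality holds because $\sigma^2=1$. Thus $B^\sigma=\Alt(\{1,2,3,4,9,\dots,n\})$ also centralizes $D$. Since $\langle B,B^\sigma\rangle=A$, this contradicts Claim~\ref{claim.NotCentral}.
\end{proofclaim}

\begin{claim}\label{claim.Chain}
If $n\ge 8$ and $d\le 2$, then $r-f\ge n-8+6d$.
\end{claim}
\begin{proofclaim}
Let $\Delta$ be any four points of $\{5,\dots,n\}$, and let $L$ be the four-group in $\Alt(\Delta)$. The Weight Lemma for $K\le K\times L$ splits each $I_j$ into four weight sets. One of them is centralized by $L$. The other three are permuted transitively by $\Alt(\Delta)$, so they have a common rank $e$ with $3e\le d\le 2$. They are therefore trivial, and $L$ centralizes $I_j$.

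Let $P$ be the centralizer in $G$ of all the bitranspositions supported in $\{5,\dots,n\}$. It is $K$-invariant and contains $C_G(A)$, and we have just seen that it contains $I_1$, $I_2$, and $I_3$. By Corollary~\ref{cor.Four}, $\rk P\ge f+3d$.

Now let $A_k$ be generated by the bitranspositions supported in $\{1,\dots,k\}$, so that $A_4=K$ and $A_k=\Alt(\{1,\dots,k\})$ for $k\ge5$. Set $C_k:=C_G^\circ(A_k)$, and consider the chain
\[D=C_4\ge C_5\ge\dots\ge C_{n-4}.\]
Its last term is an $A$-conjugate of $P^\circ$, so has rank at least $f+3d$. Suppose $C_k=C_{k+1}$ for some $4\le k<n-4$. This group is invariant under both $\Alt(\{k+1,\dots,n\})$ and $A_{k+1}$, hence under $A$. As $A$ is simple and $K$ centralizes $C_k$, all of $A$ centralizes $C_k$. This is impossible because $\rk C_k>f$. So the rank drops at each of the $n-8$ steps, and
\[r-3d=\rk D\ge (n-8)+f+3d.\qedhere\]
\end{proofclaim}

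We now conclude, using $r-f=3d+(\rk D-f)$. If $n\le7$, then $\rk D-f\ge n-6$, trivially for $n\le6$ and by Claim~\ref{claim.NotCentral} for $n=7$. So $r-f\ge n-6+3d$, as required. If $n\ge 8$ and $d\le2$, Claim~\ref{claim.Chain} suffices.

Finally, let $d\ge3$. Then $r-f\ge9$, so we may assume $n\ge9$. By Claim~\ref{claim.Faithful}, induction applies to the action of $B\cong\Alt(n-4)$ on $D$. Since $C_G(A)\le C_D(B)$, it gives $\rk D-f\ge n-7$, and so $r-f\ge n+2$.
\end{proof}

Both bounds in Proposition~\ref{prop.Corank} are attained for $n=6$, by one and by two copies of the adjoint module of $\Alt(6)\cong\PSL_2(9)$ over an algebraically closed field of characteristic $3$.

\begin{proof}[Proof of the Theorem]
Now $G$ is nonsolvable. By Proposition~\ref{prop.Corank}, we may assume $d=1$. Then $D$ has corank $1$ in each $C_G(\alpha_j)$, so it is normal in each of them by Lemma~\ref{lem.CorankOne}. Hence $D$ is normal in $G$.

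The quotient $G/D$ is connected of rank $3$ without involutions. Its subgroup $T_j:=C_G(\alpha_j)/D$ is connected of rank $1$, hence abelian, and is generated by the image of $I_j$. So $\alpha_1$ centralizes $T_1$ and inverts $T_2$, and $G/D$ is solvable by Lemma~\ref{lem.RankThree}.

Thus $D$ contains a term $N$ of the derived series of $G$. As $N$ is connected and nonsolvable, $\rk N\ge3$ by Fact~\ref{fact.Small}. If $n=4$, then $r=\rk D+3\ge6$. If $n\ge5$, the simple group $A$ acts on $N$ with $K$ in the kernel, so it centralizes $N$. Then $f\ge3$, and Proposition~\ref{prop.Corank} gives $r\ge(n-3)+3=n$.
\end{proof}

\section{A connection to permutation groups}\label{S.PermGroups}

An action of $G$ on $X$ is \emph{generically sharply $t$-transitive} if $G$ acts regularly on a subset of $X^t$ whose complement has rank smaller than $\rk X^t$. Suppose this holds with $t\ge2$, and let $H$ be the pointwise stabilizer of the first $t-1$ entries of a tuple in that subset. Then $H$ is connected, $\rk H=\rk X$, and permuting those entries gives a faithful action of $\Sym(t-1)$ on $H$ (see \cite[Section~3]{AlWi22}). The Theorem therefore yields the following, which was its original application.

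\begin{maincorollary}[\cite{AlWi22}]
If $H$ is nonsolvable and has no involutions, then $t\le\rk X+1$.
\end{maincorollary}
\begin{proof}
By Fact~\ref{fact.Small}, $\rk X=\rk H\ge3$, so we may assume $t\ge5$. The Theorem, applied to $\Alt(t-1)$, then gives $\rk H\ge t-1$.
\end{proof}

Further results on generic sharp transitivity are in \cite{AlWi25}, and another application of the Theorem is \cite[Corollary~2]{BeBo24}. Our argument uses unique square roots throughout, so it does not address the Conjecture for groups with involutions.

\end{document}
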